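\documentclass[11pt, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\A{\mathcal{A}}

\begin{document}
\title[Phase portrait of a gradient ODE with memory]{A short proof that memory preserves the phase portrait of a gradient ODE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a dissipative equation $x'=\nabla F(x)$ in $\R^d$ with finitely many equilibria, all hyperbolic and with transversal invariant manifolds, together with its perturbation
$$x'(t)=\nabla F(x(t))+\varepsilon\int_{-\infty}^t M(t-s)x(s)\, ds.$$
Kalita and Zgliczy\'nski proved that for small $\varepsilon$ the two equations have the same graph of connections between equilibria. We give a short self-contained proof of their theorem. One linear estimate shows that every bounded complete solution of either equation stays within $O(\varepsilon)$ of a bounded complete solution of the other, and the theorem is read off from this. No invariant manifold or Lyapunov function of the perturbed problem is needed, and two of the original assumptions are dropped.
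\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}
\noindent We compare the long time behavior of the gradient equation
\begin{equation}\label{unperturbed}
x'(t)=\nabla F(x(t)),\qquad F\in C^3(\R^d),
\end{equation}
with that of the equation with memory
\begin{equation}\label{perturbed}
x'(t)=\nabla F(x(t))+\varepsilon\int_{-\infty}^t M(t-s)x(s)\, ds,
\end{equation}
where $M:[0,\infty)\to\R^{d\times d}$ is measurable and $\varepsilon\geq 0$ is small. The hypotheses are as follows.
\begin{itemize}
\item[(1)] For some $R,C_F>0$ we have $(\nabla F(x),x)\leq -C_F|x|^2$ whenever $|x|\geq R$.
\item[(2)] Equation \eqref{unperturbed} has finitely many equilibria $e_1,\ldots,e_N$. Each is hyperbolic, and $T_zW^u(e_i)+T_zW^s(e_j)=\R^d$ for all $i,j$ and all $z\in W^u(e_i)\cap W^s(e_j)$.
\item[(3)] There are constants $E,C_A>0$ and a function $A\in C^1([0,\infty);\R^{d\times d})$, with symmetric positive definite values, such that for almost all $s>0$ and all $x\in\R^d$
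$$
\|M(s)\|\leq E\lambda_{min}(A(s))\qquad\text{and}\qquad (A'(s)x,x)\leq -C_A(A(s)x,x).
$$
\end{itemize}

The state of \eqref{perturbed} at time $t$ is the pair $(\eta^t,x(t))$, where $\eta^t(s)=x(t-s)-x(t)$ is the history variable of Dafermos \cite{Dafermos}. It belongs to
$$
X=L^2_A(\R^+)^d\times\R^d,\qquad\text{where}\qquad \|\eta\|_A^2=\int_0^\infty (A(s)\eta(s),\eta(s))\, ds
$$
defines the norm of $L^2_A(\R^+)^d$. The corresponding semiflow is denoted by $S^\varepsilon(t):X\to X$. A \emph{global attractor} is a compact set $\A\subset X$ which satisfies $S^\varepsilon(t)\A=\A$ for $t\geq0$ and attracts every bounded set. A trajectory defined for all real times \emph{connects} $a$ to $b$ if it tends to $a$ at $-\infty$ and to $b$ at $+\infty$. The \emph{graph} of a system has the equilibria as vertices, with an edge from $a$ to $b$ when some trajectory connects $a$ to $b$. We prove the following result.

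\begin{thm}\label{thm:main}
Under assumptions (1)--(3) there is $\varepsilon_0>0$ such that for every $\varepsilon\in[0,\varepsilon_0]$ the semiflow $S^\varepsilon$ has a global attractor. It consists of exactly $N$ equilibria $(0,e_1^\varepsilon),\ldots,(0,e_N^\varepsilon)$, with $e_i^\varepsilon=e_i+O(\varepsilon)$, and of trajectories that connect distinct equilibria. The map $e_i\mapsto(0,e_i^\varepsilon)$ is an isomorphism between the graphs of \eqref{unperturbed} and of $S^\varepsilon$.
\end{thm}

The theorem is due to Kalita and Zgliczy\'nski \cite[Theorem 1.1]{KZ}; for the related problem of nonautonomous perturbations see \cite{BCLR}. In \cite{KZ} it is also assumed that $\int_0^\infty M(s)\,ds$ is symmetric and that $\lambda_{max}(A(s))/\lambda_{min}(A(s))$ is bounded. We need neither condition. The proof in \cite{KZ} takes place in $X$. It builds a Lyapunov function and isolating blocks with cones, obtains local invariant manifolds by the graph transform, shows that they vary with $\varepsilon$ in the $C^1$ topology, and transports them to a point of intersection. New connections are excluded by a separate argument, which uses broken trajectories and the transitivity of connections in a Morse--Smale system.

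We work instead with the set $\B_\varepsilon$ of bounded solutions $x:\R\to\R^d$ of \eqref{perturbed}. On bounded functions the memory term is an operator of norm $O(\varepsilon)$, so the perturbation is a regular one. The argument has three steps:
\begin{itemize}
\item[(A)] the linearization of \eqref{unperturbed} along any approximate solution can be solved in bounded functions, with one common constant, cf.\ Lemma \ref{lem:onto};
\item[(B)] hence every element of $\B_0$ is uniformly close to an element of $\B_\varepsilon$, and conversely, cf.\ Theorem \ref{thm:continuation};
\item[(C)] two solutions which are uniformly close connect corresponding equilibria, cf.\ Lemma \ref{lem:limits}.
\end{itemize}
The two directions in (B) are the same statement with the parameters exchanged. Thus a single argument shows that old connections survive, that no new ones appear, and that the attractor contains nothing else. Transversality enters only in (A), whose proof consists of a compactness argument and the Hahn--Banach theorem.

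The ideas behind these steps have a long history. Step (B) is a form of Lipschitz shadowing and inverse shadowing. Shadowing is known for Morse--Smale systems \cite{Pilyugin}, and it was used to compare attractors and their trajectories in \cite{AS,ACT}. The proofs in \cite{Pilyugin,ACT} require the construction of compatible stable and unstable subbundles, which (A) lets us avoid. Two-sided estimates as in (B) appear for diffeomorphisms of Banach spaces in \cite{Tikhomirov}, and bi-shadowing was applied to delay equations in \cite{AlNayef}. The relations between transversality, bounded solutions of the adjoint equation and bounded solvability go back to Ma\~n\'e \cite{Mane}, Pliss \cite{Pliss} and Palmer \cite{Palmer}; for heteroclinic orbits of delay equations see \cite{HaleLin}. Deriving a uniform estimate from the absence of bounded solutions is in the spirit of Sacker and Sell \cite{SackerSell}, and passing between $L^\infty$ and $L^1$ bounds by a slowly varying weight is familiar from the theory of localized operators \cite{ShinSun}. The iteration in (B) is that of Graves \cite{Graves}. Our contribution is to combine these ideas into a direct proof. We use no result from the works just listed, only textbook analysis and the stable manifold theorem for \eqref{unperturbed}.

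Sections \ref{sec:history} and \ref{sec:attractor} identify the global attractor with $\B_\varepsilon$. Steps (A), (B) and (C) are carried out in Sections \ref{sec:linear}, \ref{sec:continuation} and \ref{sec:connections}, respectively.

\section{The history space and the semiflow.}\label{sec:history}
We write $f=\nabla F$, so that the matrix $Df$ is symmetric. By $C_b$ we denote the space of bounded continuous functions $\R\to\R^d$ with the norm $\|\cdot\|_\infty$.

By (3) the function $s\mapsto e^{C_As}(A(s)x,x)$ is nonincreasing, that is,
\begin{equation}\label{eq:decay}
(A(t+s)x,x)\leq e^{-C_At}(A(s)x,x)\qquad\text{for } t,s\geq0,\ x\in\R^d.
\end{equation}
In particular $\|A\|$ is integrable, bounded measurable functions belong to $L^2_A(\R^+)^d$, and $m:=\int_0^\infty\|M(s)\|\,ds<\infty$. For $x:\R\to\R^d$ put
$$
(Kx)(t)=\int_0^\infty M(s)x(t-s)\,ds,\qquad \Phi(x)=\big(x(-\,\cdot)-x(0),\,x(0)\big).
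$$
Then \eqref{perturbed} reads $x'=f(x)+\varepsilon Kx$, and $\Phi(x(t+\cdot))$ is the state at time $t$. The operator $K$ maps $C_b$ into itself, has norm at most $m$, and commutes with translations. By dominated convergence, if the functions $x_n$ are measurable, uniformly bounded, and converge pointwise to $x$, then
\begin{equation}\label{eq:dominated}
Kx_n\to Kx\ \text{ pointwise}\qquad\text{and}\qquad \Phi(x_n)\to\Phi(x)\ \text{ in } X.
\end{equation}

An initial state $z=(\eta^0,x_0)\in X$ prescribes the past $x(-s)=\phi(s)$, $s>0$, where $\phi=x_0+\eta^0\in L^2_A(\R^+)^d$. For $t\geq0$ equation \eqref{perturbed} becomes
\begin{equation}\label{eq:ivp}
x'(t)=f(x(t))+\varepsilon\int_0^tM(s)x(t-s)\,ds+\varepsilon b(t),\qquad x(0)=x_0,
\end{equation}
with $b(t)=\int_0^\infty M(t+s)\phi(s)\,ds$. The Cauchy--Schwarz inequality, (3) and \eqref{eq:decay} give
\begin{equation}\label{eq:b}
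|b(t)|^2\leq m\int_0^\infty\|M(t+s)\|\,|\phi(s)|^2\,ds\leq mEe^{-C_At}\|\phi\|_A^2.
\end{equation}
Picard iteration for the integrated form of \eqref{eq:ivp} yields a unique locally Lipschitz solution, which continues as long as it stays bounded. By definition $S^\varepsilon(t)z=\Phi(x(t+\cdot))$. Lemma \ref{lem:bounds} below shows that for small $\varepsilon$ this is defined for all $t\geq0$.

\section{Bounded complete solutions and the global attractor.}\label{sec:attractor}
In this section we reduce Theorem \ref{thm:main} to a statement about functions on the real line. Throughout the section $0\leq\varepsilon m\leq C_F/2$.

\begin{df}
By $\B_\varepsilon$ we denote the set of bounded functions $x\in C^1(\R;\R^d)$ such that $x'=f(x)+\varepsilon Kx$ on $\R$. It is invariant under time translations.
\end{df}

\subsection{A priori bounds and compactness.}

\begin{lem}\label{lem:bounds}
Every $x\in\B_\varepsilon$ satisfies $\|x\|_\infty\leq R$. Solutions of \eqref{eq:ivp} exist and are bounded on $[0,\infty)$, uniformly for initial states in bounded subsets of $X$.
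\end{lem}
\begin{proof}
Let $\rho\geq R$, and let $x$ be Lipschitz on $[t_0,t_1]$ with $|x'-f(x)|\leq C_F\rho$ almost everywhere. By (1) we have $\frac{d}{dt}|x|\leq-C_F(|x|-\rho)$ at almost every time at which $|x|>\rho$. Hence
\begin{equation}\label{eq:dissipative}
|x(t)|\leq\rho+e^{-C_F(t-t_0)}|x(t_0)|\qquad\text{for } t\in[t_0,t_1].
\end{equation}
For $x\in\B_\varepsilon$ we may take $\rho=\max\{R,\|x\|_\infty/2\}$. Letting $t_0\to-\infty$ we get $\|x\|_\infty\leq\rho$, and so $\|x\|_\infty\leq R$.

If $x$ solves \eqref{eq:ivp} on $[0,T]$ and $\mu=\max_{[0,T]}|x|$, we may take $t_0=0$ and $\rho=R+\mu/2+\varepsilon\sup|b|/C_F$. This gives $\mu\leq2(R+|x_0|+\varepsilon\sup|b|/C_F)$, and the assertion follows from \eqref{eq:b}.
\end{proof}

\begin{lem}\label{lem:compact}
Let $y_n:\R\to\R^d$ be measurable and uniformly bounded. Suppose that for every $T>0$ the functions $y_n$ are Lipschitz on $[-T,T]$ for large $n$, and that $y_n'-f(y_n)-\varepsilon Ky_n\to0$ in $L^\infty(-T,T)$. Then a subsequence converges locally uniformly to an element of $\B_\varepsilon$. This applies, in particular, to every sequence in $\B_\varepsilon$.
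\end{lem}
\begin{proof}
On each $[-T,T]$ the derivatives $y_n'$ are uniformly bounded for large $n$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to some $y\in C_b$. Using \eqref{eq:dominated} we pass to the limit in the integrated equation and obtain $y\in\B_\varepsilon$. The last assertion follows from Lemma \ref{lem:bounds}.
\end{proof}

\subsection{Existence and description of the attractor.}

\begin{lem}\label{lem:attractor}
The set $\A_\varepsilon=\Phi(\B_\varepsilon)$ is the global attractor of $S^\varepsilon$. The bounded complete trajectories of $S^\varepsilon$ are exactly the maps $t\mapsto\Phi(x(t+\cdot))$ with $x\in\B_\varepsilon$. Such a trajectory tends to $(0,e)$ as $t\to\pm\infty$ if and only if $x(t)$ tends to $e$.
\end{lem}
\begin{proof}
For $x\in\B_\varepsilon$, uniqueness in \eqref{eq:ivp} gives $S^\varepsilon(t)\Phi(x)=\Phi(x(t+\cdot))$. So $x$ defines a bounded complete trajectory, and $S^\varepsilon(t)\A_\varepsilon=\A_\varepsilon$. The set $\A_\varepsilon$ is compact by Lemma \ref{lem:compact} and \eqref{eq:dominated}.

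To prove attraction, take a bounded sequence $z_n\in X$ and $t_n\to\infty$. It suffices to find a subsequence of $S^\varepsilon(t_n)z_n$ that converges to a point of $\A_\varepsilon$. Let $x_n,\phi_n,b_n$ correspond to $z_n$ as in \eqref{eq:ivp}. Put $y_n(t)=x_n(t_n+t)$ for $t\geq-t_n$ and $y_n(t)=0$ otherwise. These functions are uniformly bounded by Lemma \ref{lem:bounds}, and
$$
y_n'-f(y_n)-\varepsilon Ky_n=\varepsilon b_n(t_n+\cdot)\qquad\text{a.e.\ on }(-t_n,\infty).
$$
By \eqref{eq:b} and Lemma \ref{lem:compact} a subsequence converges to some $y\in\B_\varepsilon$, and then $\Phi(y_n)\to\Phi(y)$ by \eqref{eq:dominated}. Moreover, by \eqref{eq:decay},
$$
\|S^\varepsilon(t_n)z_n-\Phi(y_n)\|_X^2=\int_0^\infty(A(t_n+s)\phi_n(s),\phi_n(s))\,ds\leq e^{-C_At_n}\|\phi_n\|_A^2\to0.
$$
Hence $S^\varepsilon(t_n)z_n\to\Phi(y)\in\A_\varepsilon$ along the subsequence.

Now let $z(t)=(\eta^t,x(t))$ be any bounded complete trajectory. For every $\tau>0$ the identity $z(t)=S^\varepsilon(\tau)z(t-\tau)$ shows that $\eta^t(s)=x(t-s)-x(t)$ for almost all $s\in(0,\tau)$. Thus $z(t)=\Phi(x(t+\cdot))$, and \eqref{eq:ivp} shows that $x\in\B_\varepsilon$. The statement about limits follows from \eqref{eq:dominated}.
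\end{proof}

\section{The linearized equation along approximate solutions.}\label{sec:linear}
This section concerns only the equation \eqref{unperturbed}, about which we recall two classical facts.

First, $F$ increases strictly along nonconstant solutions. As there are finitely many equilibria, every $\gamma\in\B_0$ connects some $e_i$ to some $e_j$, and if $i=j$ then $\gamma\equiv e_i$.

Second, by the stable manifold theorem \cite[Theorem 1.3.2]{GH}, the local stable and unstable manifolds of $e_i$ are of class $C^1$ and are tangent at $e_i$ to the stable and unstable subspaces of $Df(e_i)$.

\begin{df}
A function $u\in C^1(\R;\R^d)$ is a \emph{$\sigma$-solution} if $\|u\|_\infty\leq R$ and $\|u'-f(u)\|_\infty\leq\sigma$. The linearization along $u$ and its formal adjoint are
$$
L_uv=v'-Df(u)v,\qquad L_u^*p=-p'-Df(u)p.
$$
\end{df}

\subsection{Transversality and the adjoint equation.}

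\begin{lem}\label{lem:adjoint}
If $\gamma\in\B_0$ and $p$ is a bounded solution of $L_\gamma^*p=0$ on $\R$, then $p\equiv0$.
\end{lem}
\begin{proof}
Let $\gamma$ connect $e_i$ to $e_j$, where $i=j$ is allowed. Let $v$ solve $L_\gamma v=0$ with $v(0)\in T_{\gamma(0)}W^s(e_j)$. Then $v(t)\in T_{\gamma(t)}W^s(e_j)$ for all $t$. As $t\to\infty$ these spaces tend to the stable subspace of the symmetric matrix $Df(e_j)$, on which this matrix is negative definite. So $\frac{d}{dt}|v|^2=2(Df(\gamma)v,v)\leq-c|v|^2$ for some $c>0$ and all large $t$, and $v(t)\to0$.

The product $(p(t),v(t))$ is constant and $p$ is bounded, so $(p(0),v(0))=0$. Thus $p(0)$ is orthogonal to $T_{\gamma(0)}W^s(e_j)$. In the same way, letting $t\to-\infty$, it is orthogonal to $T_{\gamma(0)}W^u(e_i)$. By (2) we get $p(0)=0$, and so $p\equiv0$.
\end{proof}

\subsection{A uniform estimate and its dual form.} The next lemma is the main point of the proof. We write $C^1_c$ for the compactly supported functions in $C^1(\R;\R^d)$.

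\begin{lem}\label{lem:key}
There is an integer $n\geq1$ such that for every $\frac1n$-solution $u$, every $p\in C^1_c$ and every $s\in\R$
\begin{equation}\label{eq:key}
|p(s)|\leq n\int_\R e^{-|t-s|/n}\,|L_u^*p(t)|\,dt.
\end{equation}
\end{lem}
\begin{proof}
Suppose that for every $n$ the inequality fails, at some point, for a pair $u_n,p_n$. Put
$$
q_n=L_{u_n}^*p_n,\qquad w_n(s)=\int_\R e^{-|t-s|/n}|q_n(t)|\,dt.
$$
A nonzero function with compact support cannot solve a homogeneous linear ODE, so $q_n\not\equiv0$ and $w_n>0$. The continuous, compactly supported function $|p_n|/w_n$ attains its maximum, which exceeds $n$. After translating $u_n$ and $p_n$ in time and multiplying $p_n$ by a constant, we may assume that the maximum is attained at $0$ and that $|p_n(0)|=1$. Then $w_n(0)<1/n$. Since $w_n(s)\leq e^{|s|/n}w_n(0)$ by the triangle inequality, we obtain, for all $s\in\R$ and $T>0$,
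\begin{equation}\label{eq:normalized}
|p_n(s)|\leq\frac{w_n(s)}{w_n(0)}\leq e^{|s|/n},\qquad \int_{-T}^T|q_n(t)|\,dt\leq e^{T/n}w_n(0)\leq\frac{e^{T/n}}{n}.
\end{equation}

By Lemma \ref{lem:compact} with $\varepsilon=0$, along a subsequence $u_n\to\gamma\in\B_0$ locally uniformly, and $p_n(0)$ converges to a unit vector $p_0$. We have $p_n'=-Df(u_n)p_n-q_n$, and $q_n\to0$ in $L^1_{loc}$. By the Gronwall lemma $p_n$ converges locally uniformly to the solution of $L_\gamma^*p=0$, $p(0)=p_0$. The first bound in \eqref{eq:normalized} gives $|p|\leq1$ on $\R$, which contradicts Lemma \ref{lem:adjoint}.
\end{proof}

From now on $n$ is the integer of Lemma \ref{lem:key}, $\sigma=1/n$ and $C=2n^2$.

\begin{lem}\label{lem:onto}
For every $\sigma$-solution $u$ and every $g\in C_b$ there is $v\in C^1(\R;\R^d)$ such that $L_uv=g$ and $\|v\|_\infty\leq C\|g\|_\infty$.
\end{lem}
\begin{proof}
Integrating \eqref{eq:key} in $s$ we get $\|p\|_{L^1}\leq C\|L_u^*p\|_{L^1}$ for $p\in C^1_c$. Therefore $L_u^*p\mapsto\int_\R(g,p)\,dt$ is a well defined linear functional on the subspace $L_u^*(C_c^1)$ of $L^1(\R;\R^d)$, of norm at most $C\|g\|_\infty$. By the Hahn--Banach theorem there is $v\in L^\infty(\R;\R^d)$ with $\|v\|_\infty\leq C\|g\|_\infty$ and
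$$
\int_\R(v,L_u^*p)\,dt=\int_\R(g,p)\,dt\qquad\text{for all }p\in C^1_c.
$$
This says that $v'=Df(u)v+g$ in the sense of distributions. The right-hand side is bounded, so $v$ has a Lipschitz representative. The right-hand side is then continuous, so $v\in C^1$.
\end{proof}

\section{Continuation of bounded complete solutions.}\label{sec:continuation}
We now compare the sets $\B_\varepsilon$ for different values of $\varepsilon$. Fix $\delta>0$ so small that the closed balls $\overline B(e_i,\delta)$ are pairwise disjoint and
\begin{equation}\label{eq:delta}
\|Df(a+h)-Df(a)\|\leq\frac1{4C}\qquad\text{for }|a|\leq R,\ |h|\leq\delta.
\end{equation}
Then fix $\varepsilon_0>0$ such that
\begin{equation}\label{eq:eps}
\varepsilon_0m\leq\min\left\{\frac{C_F}2,\ \frac\sigma R,\ \frac1{4C},\ \frac\delta{4CR}\right\}.
\end{equation}

\begin{thm}\label{thm:continuation}
Let $\varepsilon,\varepsilon'\in[0,\varepsilon_0]$.
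\begin{itemize}
\item[(i)] For every $u\in\B_{\varepsilon'}$ there is $x\in\B_\varepsilon$ with $\|x-u\|_\infty\leq2CmR|\varepsilon-\varepsilon'|\leq\delta/2$.
\item[(ii)] For every $i$ there is exactly one $x\in\B_\varepsilon$ with $\|x-e_i\|_\infty\leq\delta$. It is a constant, denoted by $e_i^\varepsilon$, and $|e_i^\varepsilon-e_i|\leq2CmR\varepsilon$.
\end{itemize}
\end{thm}
\begin{proof}
Let $u\in\B_{\varepsilon'}$. By Lemma \ref{lem:bounds} we have $\|u\|_\infty\leq R$ and $\|u'-f(u)\|_\infty\leq\varepsilon'mR\leq\sigma$, so Lemma \ref{lem:onto} applies to $u$. For bounded $v\in C^1(\R;\R^d)$, the function $u+v$ belongs to $\B_\varepsilon$ if and only if
\begin{equation}\label{eq:nonlinear}
L_uv=G(v):=f(u+v)-f(u)-Df(u)v+\varepsilon Kv+(\varepsilon-\varepsilon')Ku.
\end{equation}
By \eqref{eq:delta} and \eqref{eq:eps} the map $G:C_b\to C_b$ satisfies
\begin{equation}\label{eq:lip}
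\|G(v)-G(\tilde v)\|_\infty\leq\frac1{2C}\|v-\tilde v\|_\infty\qquad\text{if }\|v\|_\infty,\|\tilde v\|_\infty\leq\delta.
\end{equation}

(i) Put $r=CmR|\varepsilon-\varepsilon'|$, so that $C\|G(0)\|_\infty\leq r\leq\delta/4$. Let $v_0=0$. By Lemma \ref{lem:onto} choose $v_1$ with $L_uv_1=G(0)$ and $\|v_1\|_\infty\leq r$, and then successively $v_{k+1}$ with
$$
L_u(v_{k+1}-v_k)=G(v_k)-G(v_{k-1}),\qquad\|v_{k+1}-v_k\|_\infty\leq C\|G(v_k)-G(v_{k-1})\|_\infty.
$$
By induction and \eqref{eq:lip} we have $\|v_{k+1}-v_k\|_\infty\leq2^{-k}r$, $\|v_{k+1}\|_\infty\leq2r$ and $L_uv_{k+1}=G(v_k)$. Hence the functions $v_k$ converge uniformly, and by the last equation so do their derivatives. The limit $v$ solves \eqref{eq:nonlinear} and satisfies $\|v\|_\infty\leq2r$.

(ii) Take $\varepsilon'=0$ and $u\equiv e_i$. Existence and the bound follow from (i). Let $v,\tilde v$ be two solutions of \eqref{eq:nonlinear} of norm at most $\delta$. Since $Df(e_i)$ is hyperbolic, $L_u$ is injective on bounded functions. So $v-\tilde v$ is the very solution that Lemma \ref{lem:onto} provides for $g=G(v)-G(\tilde v)$. By \eqref{eq:lip} we get $\|v-\tilde v\|_\infty\leq\frac12\|v-\tilde v\|_\infty$, that is, $v=\tilde v$. Finally, all time translates of $x$ have the same two properties as $x$, so by uniqueness $x$ is constant.
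\end{proof}

\section{Equilibria and their connections.}\label{sec:connections}
It remains to see that uniform closeness determines the limits of a solution. Let $\varepsilon\in[0,\varepsilon_0]$.

\begin{lem}\label{lem:limits}
Let $x\in\B_\varepsilon$ and $\gamma\in\B_0$ satisfy $\|x-\gamma\|_\infty\leq\delta$. If $\gamma$ connects $e_i$ to $e_j$, then $x$ connects $e_i^\varepsilon$ to $e_j^\varepsilon$. If moreover $i=j$, then $x\equiv e_i^\varepsilon$.
\end{lem}
\begin{proof}
Let $t_k\to\infty$. By Lemma \ref{lem:compact} a subsequence of $x(t_k+\cdot)$ converges locally uniformly to some $y\in\B_\varepsilon$. As $\gamma(t_k+t)\to e_j$ for every $t$, we have $\|y-e_j\|_\infty\leq\delta$. By Theorem \ref{thm:continuation}(ii) this forces $y\equiv e_j^\varepsilon$. The sequence $t_k$ was arbitrary, so $x(t)\to e_j^\varepsilon$ as $t\to\infty$. The limit at $-\infty$ is found in the same way. If $i=j$, then $\gamma\equiv e_i$, and Theorem \ref{thm:continuation}(ii) applies to $x$ itself.
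\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:attractor} the global attractor exists, and its equilibria and connections correspond to those in $\B_\varepsilon$. The constants $e_1^\varepsilon,\ldots,e_N^\varepsilon$ belong to $\B_\varepsilon$, satisfy $e_i^\varepsilon=e_i+O(\varepsilon)$, and are distinct because they lie in disjoint balls.

Let $x\in\B_\varepsilon$. Theorem \ref{thm:continuation}(i), applied from the parameter $\varepsilon$ to the parameter $0$, gives $\gamma\in\B_0$ with $\|x-\gamma\|_\infty\leq\delta$. This $\gamma$ connects some $e_i$ to some $e_j$. By Lemma \ref{lem:limits} either $x\equiv e_i^\varepsilon$, or $i\neq j$ and $x$ connects $e_i^\varepsilon$ to $e_j^\varepsilon$. Thus there are no other equilibria, the rest of the attractor consists of connections between distinct equilibria, and every edge of the perturbed graph comes from an edge of the unperturbed one.

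Conversely, let $\gamma\in\B_0$ connect $e_i$ to $e_j$. Theorem \ref{thm:continuation}(i), applied from $0$ to $\varepsilon$, gives $x\in\B_\varepsilon$ with $\|x-\gamma\|_\infty\leq\delta$. By Lemma \ref{lem:limits} it connects $e_i^\varepsilon$ to $e_j^\varepsilon$. Hence the two graphs coincide.
\end{proof}

\begin{rem}
The map $\Phi:C_b\to X$ is linear and bounded. So Theorem \ref{thm:continuation}(i) also shows that $\varepsilon\mapsto\A_\varepsilon$ is Lipschitz on $[0,\varepsilon_0]$ in the Hausdorff distance.
\end{rem}

\begin{rem}
It is asked in \cite{KZ} what happens for kernels with polynomial decay. We used the weight $A$ only to define the semiflow and to obtain its attractor. Every statement about $\B_\varepsilon$ relies on (1), (2) and $m<\infty$ alone. Hence, for any integrable kernel $M$ and small $\varepsilon$, the bounded complete solutions of \eqref{perturbed} are $N$ equilibria and connections between them, with the same graph as for \eqref{unperturbed}. We make no claim about attraction in a history space for such kernels.
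\end{rem}

\end{document}
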